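\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Finitary Hasse Principle]{An Elementary Proof of the Finitary Hasse Principle for Diagonal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hasse principle of Bourgain and Larsen for $ax+by+cz=0$ in a finite index subgroup of $\Q^\times$, and of its consequence for diagonal curves. The only analytic tools are the geometric series, the Cauchy--Schwarz inequality, and Parseval's identity.
\end{abstract}

\maketitle

\section{Introduction}

Fix $a,b,c\in\Q^\times$ and a positive integer $n$, and consider the projective plane curve
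$$X\colon\ ax^n+by^n+cz^n=0.$$
If $X$ is a conic, points over all completions of $\Q$ force a rational point, and one rational point forces infinitely many. Both implications break down for cubics, as Selmer's curve $3x^3+4y^3+5z^3=0$ and the Fermat cubic show.

Bourgain and Larsen \cite{BL} found a setting in which both survive in every degree. In place of $\Q$, they consider all subfields $K$ of an algebraic closure $\Qb$ for which $G_K:=\Gal(\Qb/K)$ is topologically finitely generated. These are the fixed fields of finite sets of automorphisms of $\Qb$.

\begin{thm}[Bourgain--Larsen]
\label{Curves}
The following are equivalent:
\begin{enumerate}
\item $X$ has a point over $\Q_v$ for every place $v$ of $\Q$, including $v=\infty$.
\item $X(K)$ is non-empty whenever $K\subset\Qb$ and $G_K$ is finitely generated.
\item $X(K)$ is infinite whenever $K\subset\Qb$ and $G_K$ is finitely generated.
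\end{enumerate}
\end{thm}

The difficulty lies in a statement about linear equations. For a finite set $S$ of places, write $\Q_S:=\prod_{v\in S}\Q_v$, and for a subgroup $G$ of $\Q^\times$, write $G_S$ for its closure in $\Q_S^\times$.

\begin{thm}
\label{Linear}
Let $G$ have finite index in $\Q^\times$, and let $a,b,c\in\Q^\times$. The following conditions on the equation
\begin{equation}
\label{abc}
ax+by+cz=0
\end{equation}
are equivalent:
\begin{enumerate}
\item[(i)] It has a solution in $G_S$ for every finite set $S$ of places.
\item[(ii)] It has a solution in $G$.
\item[(iii)] It has infinitely many pairwise non-proportional solutions in $G$.
\end{enumerate}
\end{thm}

The equivalence of (i) and (ii) is \cite[Theorem~3]{BL}. The proof there first normalizes the coefficients and then expands the indicator function of $G$ in characters. The non-pretentious characters are removed by the theorems of Hal\'asz \cite{H} and Montgomery--Vaughan \cite{MV}, and the pretentious ones are handled by sieving out their exceptional primes. Later work on related questions also relies on the pretentious theory of multiplicative functions. See \cite{BG} for asymptotic formulas for such functions on sumsets and on solutions of (\ref{abc}), and \cite{FKM,AM} for Pythagorean triples in their level sets.

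The proof given here uses no multiplicative characters, no information about the distribution of primes, and no sieve. Let $H$ be the smallest group generated by $G$ and a progression $\{1,1+D,1+2D,\ldots\}$. Weak approximation turns a local solution into a solution in $H$. We show that every coset of $G$ in $H$ carries a probability measure whose Fourier transform is uniformly close to that of a long initial segment of this progression (Proposition~\ref{Measure}). The point is that we are free to design the measure, so we never need to know how $G$ itself is distributed. Parseval's identity then lets us move the variables from $H$ into $G$ one at a time.

Condition (iii) comes out of the same argument. It replaces the appeal to the Hales--Jewett theorem by which \cite{BL} obtains infinitely many points on $X$. The separate result \cite[Theorem~2]{BL}, on arbitrary fields of characteristic zero, is therefore not needed, and we do not reprove it.

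Several of the devices we use are borrowed. The minor arc estimate is the usual bilinear one, as in K\'atai's proof of Daboussi's theorem \cite{K}. Averaging over many moduli or scales, so that each frequency is troublesome for few of them, is familiar from Kamae and Mend\`es France \cite{KM} and from Bourgain \cite{B}. Comparing a weighted set with an interval through their Fourier transforms is a basic step in transference arguments such as Green's \cite{G}. The $L^\infty\times L^2\times L^2$ bound in Proposition~\ref{Move} and the passage from linear equations to curves are as in \cite{BL}.

\section{The Circle Method and Measures on Cosets}

This section contains the proof of Theorem~\ref{Linear}. Throughout, $G$ is a subgroup of $\Q^\times$ of finite index $m$.

Let $W_M$ be the set of positive integers congruent to $1$ (mod $M$). It is closed under multiplication, so its image in the finite group $\Q^\times/G$ is a subgroup, and $GW_M$ is a group. Choose $D\ge1$ so that $[GW_D:G]$ is minimal, and put $H:=GW_D$. When $D\mid M$ we have $W_M\subset W_D$, so by minimality
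\begin{equation}
\label{stable}
GW_M=H\qquad\text{for every positive multiple $M$ of $D$.}
\end{equation}

\begin{lem}
\label{Local}
Let $S$ consist of $\infty$ and the primes dividing $D$. If (\ref{abc}) has a solution in $G_S$, then it has a solution in $H$.
\end{lem}

\begin{proof}
Let $V:=\R_{>0}\times\prod_{p\mid D}(1+D\Z_p)$, an open subgroup of $\Q_S^\times$. A rational number in $V$ is a quotient of two positive integers which are prime to $D$ and congruent (mod $D$). Multiplying both by a positive inverse (mod $D$), we see that it is a quotient of two elements of $W_D$. Hence $\Q\cap GV\subset H$. The subgroup $GV$ is open, hence closed in $\Q_S^\times$, so it contains $G_S$.

Let $(x_S,y_S,z_S)$ be a solution in $G_S$. By weak approximation, choose $x,y\in\Q$ close to $x_S,y_S$. Then $z:=-(ax+by)/c$ is close to $z_S$. As $GV$ is open in $\Q_S$, a good enough approximation puts $x,y,z$ in $\Q\cap GV$.
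\end{proof}

\begin{lem}
\label{Multipliers}
For every integer $k\ge D$ there is a positive integer $R_k$ such that each coset $B\in H/G$ contains a set $A_k(B)$ of exactly $k$ integers $r$ satisfying
$$r\equiv 1\pmod{k!},\qquad R_k\le r\le (1+k^{-2})R_k.$$
\end{lem}

\begin{proof}
By (\ref{stable}), $B$ contains some $\rho\in W_{k!}$. The integers $\rho\,(1+j\,k!)^m$, $j\ge 0$, all lie in $B\cap W_{k!}$. They increase to infinity, and the ratio of consecutive terms tends to $1$. So the number of them in $[R,(1+k^{-2})R]$ tends to infinity with $R$. Since there are finitely many cosets, any large $R$ will serve as $R_k$.
\end{proof}

Write $e(t):=e^{2\pi it}$, and let $\|t\|$ be the distance from $t\in\R$ to $\Z$. All measures below are finitely supported measures on $\Z$, and we set $\hat\mu(t):=\sum_z\mu(z)e(zt)$. Let $\lambda_N$ be the uniform probability measure on
$$P_N:=W_D\cap[1,N].$$
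If $D\mid N$, summing a geometric series gives
\begin{equation}
\label{geometric}
|\hat\lambda_N(t)|\le \frac{D}{2N\|Dt\|}.
\end{equation}
We distinguish major from minor arcs by the size of
$$h_N(t):=\min_{q\in\Z,\ q\ge1}\ \max\bigl(q,\,N\|qt\|\bigr).$$

\begin{lem}
\label{Arcs}
Let $k\ge D$, let $N$ be a positive multiple of $k^2\,k!\,R_k$, and let $C\in H/G$. There is a probability measure $\mu_k$ supported in $C$ such that
$$|\hat\mu_k(t)-\hat\lambda_N(t)|\le 13\sqrt{m/k}$$
whenever $h_N(t)\le k$ or $h_N(t)>DkR_k$.
\end{lem}

\begin{proof}
Put $M:=k!$, $R:=R_k$, and $L:=N/R$, so that $D\mid M\mid L$. Choose $w$ uniformly from $P_L\subset H$, and then choose $r$ uniformly from $A_k(w^{-1}C)$. The product $rw$ lies in $C$, and we define $\mu_k$ to be its distribution.

\smallskip
\emph{Major arcs.} Suppose $h_N(t)\le k$, so that $\|qt\|\le k/N$ for some $q\le k$. To each $z\in P_N$ attach the unique integer $w$ with
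$$w\equiv z\pmod M,\qquad \lceil w/M\rceil=\lceil z/(MR)\rceil.$$
This maps $P_N$ onto $P_L$, and every fiber has $R$ elements. We may therefore generate $w$ in the definition of $\mu_k$ from a uniformly chosen $z\in P_N$. The numbers $z$ and $Rw$ lie in the same interval $((i-1)MR,\,iMR]$, so
$$|rw-z|\le (r-R)w+|Rw-z|\le \frac{RL}{k^2}+MR\le\frac{2N}{k^2}.$$
Moreover $rw-z$ is divisible by $M$, and hence by $q$. It follows that
$$\|(rw-z)t\|\le |rw-z|\,\|qt\|\le 2/k,$$
so $|e(rwt)-e(zt)|\le4\pi/k$. Averaging gives $|\hat\mu_k(t)-\hat\lambda_N(t)|\le 4\pi/k$, which suffices.

\smallskip
\emph{Minor arcs.} Suppose $h_N(t)>DkR$. For every integer $d$ with $1\le|d|\le R$, taking $q=D|d|$ shows that $N\|Ddt\|>DkR$, that is, $L\|Ddt\|>Dk$. By (\ref{geometric}),
$$|\hat\lambda_L(dt)|\le 1/k\quad(1\le |d|\le R),\qquad |\hat\lambda_N(t)|\le 1/k.$$
Apply Cauchy--Schwarz in $w$, and then bound the term belonging to the coset $w^{-1}C$ by the sum over all cosets:
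\begin{align*}
|\hat\mu_k(t)|^2
&\le\sum_{B\in H/G}\ \frac1{|P_L|}\sum_{w\in P_L}\Bigl|\frac1k\sum_{r\in A_k(B)}e(rwt)\Bigr|^2\\
&=\sum_{B\in H/G}\ \frac1{k^2}\sum_{r,r'\in A_k(B)}\hat\lambda_L\bigl((r-r')t\bigr).
\end{align*}
For each $B$, the $k$ terms with $r=r'$ equal $1$. The others have absolute value at most $1/k$, since $|r-r'|\le R$. Thus $|\hat\mu_k(t)|^2\le 2m/k$, and
$$|\hat\mu_k(t)-\hat\lambda_N(t)|\le\sqrt{2m/k}+1/k\le 3\sqrt{m/k}.\qedhere$$
\end{proof}

The frequencies not covered by Lemma~\ref{Arcs} require no further estimate, because we can average over values of $k$ for which they form disjoint sets.

\begin{prop}
\label{Measure}
For every $\epsilon>0$ there are arbitrarily large $N$ such that each coset $C\in H/G$ supports a probability measure $\nu$ with
$$|\hat\nu(t)-\hat\lambda_N(t)|\le\epsilon\qquad\text{for all }t\in\R.$$
\end{prop}

\begin{proof}
Choose integers $J\ge4/\epsilon$ and $k_1\ge D$ with $13\sqrt{m/k_1}\le\epsilon/2$, and define $k_{j+1}:=Dk_jR_{k_j}\ge k_j$. Let $N$ be any positive common multiple of the numbers $k_j^2\,k_j!\,R_{k_j}$ for $1\le j\le J$. Given $C$, put
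$$\nu:=\frac1J\sum_{j=1}^J\mu_{k_j}.$$
For each $t$, at most one $j$ satisfies $k_j<h_N(t)\le k_{j+1}$. We use the trivial bound $2$ for that $j$ and Lemma~\ref{Arcs} for the rest, obtaining $|\hat\nu(t)-\hat\lambda_N(t)|\le 2/J+\epsilon/2\le\epsilon$.
\end{proof}

\begin{prop}
\label{Move}
Suppose $a,b,c\in\Q^\times$ satisfy $a+b+c=0$, and let $C\in H/G$. Then (\ref{abc}) has infinitely many pairwise non-proportional solutions with $x,y\in G$ and $z\in C$.
\end{prop}

\begin{proof}
After scaling, $a,b,c$ are integers. Put $\delta:=1/(8|bc|Dm)$, and take a large $N$ given by Proposition~\ref{Measure} for $\epsilon=\delta/2$. At least $m\delta N$ integers $x$ satisfy
$$x\equiv1\pmod{|c|D},\qquad |x-N/2|\le N/(8|b|).$$
They all lie in $H$, so some coset $B\in H/G$ contains a set $E$ of them with $|E|\ge\delta N$. For $x,y\in E$, the solution of (\ref{abc}) is
$$z=x+b(x-y)/c.$$
This is an integer congruent to $1$ (mod $D$) with $|z-N/2|\le 3N/8$, so it belongs to $P_N$. Hence, if $F(z)$ is the number of pairs $(x,y)\in E^2$ satisfying (\ref{abc}), then
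$$\sum_zF(z)\lambda_N(z)=\frac{|E|^2}{|P_N|}\ge\delta|E|.$$

Let $\nu$ be the measure which Proposition~\ref{Measure} provides on the coset $BC$, and put $f(t):=\sum_{x\in E}e(xt)$. By orthogonality, Cauchy--Schwarz, and Parseval,
\begin{align*}
\Bigl|\sum_zF(z)\bigl(\nu(z)-\lambda_N(z)\bigr)\Bigr|
&=\Bigl|\int_0^1f(at)f(bt)\bigl(\hat\nu(ct)-\hat\lambda_N(ct)\bigr)\,dt\Bigr|\\
&\le\frac\delta2\int_0^1|f(at)f(bt)|\,dt\le\frac\delta2|E|.
\end{align*}
Therefore $\sum_zF(z)\nu(z)\ge\delta|E|/2$, and some $z\in BC$ has $F(z)\ge\delta^2N/2$. The solutions counted by $F(z)$ share the same non-zero last coordinate, so no two are proportional. Dividing them by a fixed element of $B$ puts them in $G\times G\times C$. Since $N$ can be arbitrarily large, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Linear}]
Clearly (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Assume (i). By Lemma~\ref{Local}, equation (\ref{abc}) has a solution $(x_0,y_0,z_0)$ in $H$. Apply Proposition~\ref{Move} to the coefficients $ax_0,by_0,cz_0$ and the coset $C=z_0^{-1}G$. This yields infinitely many pairwise non-proportional solutions of (\ref{abc}) in $x_0G\times y_0G\times G$. In other words, we can move one variable into $G$ without changing the cosets of the other two. Doing this for each of the three variables in turn gives (iii).
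\end{proof}

\section{From Linear Equations to Diagonal Curves}

It remains to deduce Theorem~\ref{Curves}. As in \cite{BL}, the implication (2)$\Rightarrow$(1) uses the theorem of Jannsen \cite{J} that the absolute Galois group of $\Q_p$ is topologically finitely generated. That theorem plays no role in the other implications.

\begin{proof}[Proof of Theorem~\ref{Curves}]
Assume (1), and let $K$ be the fixed field of $\sigma_1,\ldots,\sigma_s\in G_\Q$. Put $G:=\Q^\times\cap(K^\times)^n$. For each $u\in\Q^\times$, choose an $n$th root $\alpha\in\Qb$ and form the $s$-tuple of $n$th roots of unity $(\sigma_i(\alpha)/\alpha)_i$. If $u$ and $u'$ give the same tuple, then the quotient of their chosen roots is fixed by every $\sigma_i$, so $u/u'\in G$. Hence $G$ has index at most $n^s$ in $\Q^\times$.

For each place $v$, the curve $X$ has a $\Q_v$-point with $xyz\ne0$. Indeed, at most one coordinate of a point can vanish, say $z$. If we replace it by a small $z'\neq0$, then $-(by^n+c{z'}^n)/a$ is close to $x^n$. It is thus a non-zero $n$th power, because $(\Q_v^\times)^n$ is open in $\Q_v$.

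Consequently, for every finite $S$, equation (\ref{abc}) has a solution in $(\Q_S^\times)^n$. This group is contained in $G_S$, since $G$ contains $(\Q^\times)^n$ and $\Q^\times$ is dense in $\Q_S^\times$. By Theorem~\ref{Linear}, equation (\ref{abc}) has infinitely many pairwise non-proportional solutions in $G$. Extracting $n$th roots in $K$, we obtain infinitely many distinct points of $X(K)$. This proves (3), and (3) trivially implies (2).

Finally, assume (2). Given a place $v$, embed $\Qb$ in an algebraic closure $\Qb_v$ of $\Q_v$. The group $\Gal(\Qb_v/\Q_v)$ is finitely generated, by \cite{J} if $v$ is finite and trivially if $v=\infty$. Its image in $G_\Q$ is therefore a finitely generated closed subgroup, and the fixed field of this image is $K:=\Qb\cap\Q_v$. By (2), $X(K)$ is non-empty, and so is $X(\Q_v)$.
\end{proof}

\end{document}
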